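\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\org}{\mathbf{o}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\skel}{\operatorname{skel}}
\newcommand{\inter}{\operatorname{int}}
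\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Cz}{\textup{(C$_0$)}}

\begin{document}

\title{\bfseries A necessary and sufficient condition for the convergence\\ of Poisson-Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Laguerre tessellations of $\RR^d$, $d\ge2$, generated by Poisson processes with intensity measures $\lambda_d\otimes\mu_n$, where $\mu_n$ is any weight measure that produces a tessellation. We prove that their skeletons converge weakly to the skeleton belonging to $\mu$ if and only if one real random variable, the minimal power at the origin, converges after centering to its counterpart for $\mu$. No other tessellations occur as limits, and the dual tessellations then converge locally in total variation. We also give an exact criterion for the convergence of typical cells and prove a conjecture of Gusakova and in Wolde-L\"ubke on typical cells of general stationary tessellations. As an application, the Voronoi, $\beta$-, $\beta'$- and Gaussian models are shown to be the only high-intensity scaling limits.

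\medskip
\noindent{\bf Keywords}. Extreme value theory; Poisson-Laguerre tessellation; Poisson-Delaunay tessellation; skeleton; total variation; typical cell; weak convergence\\
{\bf MSC}. Primary 60D05; 60G55; Secondary 60B10; 60G70
\end{abstract}

\section{Introduction}

Laguerre tessellations are weighted Voronoi tessellations. Their Poisson versions are used as models in materials science, and they arise as sections of Poisson-Voronoi tessellations \cite{sectional} and as projections of random convex hulls \cite{BGT}. Several members of this family are linked by limit theorems. In this article we determine exactly when a sequence of Poisson-Laguerre tessellations converges and which tessellations can appear in the limit.

\paragraph{The model.} Let $\eta_\mu$ be a Poisson process in $\RR^d\times\RR$ with intensity measure $\lambda_d\otimes\mu$. The power of $w\in\RR^d$ with respect to a point $(v,h)$ is $\|w-v\|^2+h$. Assigning each $w$ to the points of smallest power gives the Laguerre diagram $\cL(\eta_\mu)$. We call $\mu$ \emph{admissible} if this diagram is almost surely a tessellation. In that case it has a simplicial dual $\cL^*(\eta_\mu)$.

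The choice $\mu=\gamma\delta_0$ gives the Poisson-Voronoi and Poisson-Delaunay tessellations. Finite measures were studied in \cite{LZ08,PS26} and measures with a density in \cite{GW24}. The $\beta$-, $\beta'$- and Gaussian models of \cite{GKT20,GKT21} have densities proportional to $h^\beta$ on $(0,\infty)$ with $\beta>-1$, to $(-h)^{-\beta}$ on $(-\infty,0)$ with $\beta>d/2+1$, and to $e^{h/2}$ on $\RR$, respectively.

\paragraph{Convergence of random tessellations.} As in \cite{GKT21,GW26}, we represent a tessellation by its skeleton, the union of the cell boundaries. The most general limit theorems so far are due to Gusakova and in Wolde-L\"ubke \cite{GW26}. They assume that $\mu_n$ has a density $f_n$ and treat two regimes.

Their condition (C1) asks that $f_n\to f$ in $L^1$ on left half-lines and that the negative weights have bounded moments of order $d/2+\delta$. Then both skeletons can be coupled to agree with their limits on any ball with probability tending to one \cite[Theorem 3.3]{GW26}. Their condition (C2) asks that the $f_n$ live on $(0,\infty)$ and converge vaguely to $\gamma\delta_0$. Then the same holds for the dual skeleton, while the Laguerre skeleton converges in probability \cite[Theorem 3.6]{GW26}. Convergence of typical cells is obtained from (C1) and a growth assumption \cite[Theorem 3.13]{GW26}. All these conditions are only sufficient. For a different model, the zero cell of a Poisson hyperplane tessellation, a two-sided criterion appears in \cite{BOR26}.

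\paragraph{Main results.} Let $T_\mu$ be the smallest power of the origin with respect to $\eta_\mu$. Its law is given by
\begin{equation}\label{eq:V}
\PP(T_\mu\ge t)=e^{-V_\mu(t)},\qquad V_\mu(t):=\kappa_d\int_{(-\infty,t)}(t-h)^{d/2}\,\mu(\dd h).
\end{equation}

\textbf{The criterion:} For arbitrary admissible $\mu_n$ and $\mu$, the skeleton of $\cL(\eta_{\mu_n})$ converges weakly to that of $\cL(\eta_\mu)$ \emph{if and only if} $T_{\mu_n}-c_n$ converges in distribution to $T_\mu$ for some constants $c_n$. The dual skeletons then converge locally with high probability (Theorem \ref{thm:main}). Moreover, every tessellation that arises as a limit is again a Poisson-Laguerre tessellation (Theorem \ref{thm:closed}). This contains both regimes of \cite{GW26} and reduces scaling limits to extreme value theory (Corollary \ref{cor:EVT}).

\smallskip
\textbf{Local agreement of Laguerre skeletons:} The $L^1$ convergence in (C1) is not needed for the Laguerre skeletons to agree locally with high probability. Weak $L^1$ convergence suffices, and so does a dimension condition that allows singular measures. For the Poisson-Voronoi limit, local agreement is possible if and only if $\mu_n$ has an atom of mass tending to $\gamma$ (Theorem \ref{thm:local}). The obstruction noted in \cite[Remark 3.7]{GW26} is therefore present in every coupling.

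\smallskip
\textbf{Typical cell:} For stationary tessellations with weakly convergent skeletons, the typical cells converge if and only if the cell intensities do (Theorem \ref{thm:general}). The ``if'' part was conjectured in \cite[Remark 3.11]{GW26}. For Poisson-Laguerre tessellations we turn this into an explicit necessary and sufficient condition on the weight measures (Theorem \ref{thm:typical}).

\smallskip
Two questions remain open. We prove that convergence of the \emph{dual} skeletons alone implies the criterion only when the limit is the Poisson-Delaunay tessellation (see Remark \ref{rem:open}). Likewise, our conditions for local agreement of Laguerre skeletons are shown to be necessary only for the Poisson-Voronoi limit.

\paragraph{Structure of the paper.} Section \ref{sec:prelim} fixes notation and describes the admissible measures. Section \ref{sec:results} contains the results and their applications. The auxiliary lemmas are stated in Section \ref{sec:tech} and proved in Section \ref{sec:lemmas}. The theorems are proved in Sections \ref{sec:main}--\ref{sec:typical}.

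\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

Throughout, $d\ge2$. We write $\org$ for the origin, $B_R$ for the closed ball of radius $R$ around it, $\lambda_d$ for Lebesgue measure, $\kappa_d=\lambda_d(B_1)$, and $\sigma$ for surface measure on the unit sphere. The coordinates of $(v,h)\in\RR^d\times\RR$ are its \emph{nucleus} and its \emph{height}. Constants $c,C$ may change from line to line.

Let $\cU$ be the class of convex functions $u:\RR^d\to\RR$ with $u(w)/\|w\|\to\infty$ as $\|w\|\to\infty$. A function is \emph{locally polyhedral} if on each bounded set it is a maximum of finitely many affine functions. For $u\in\cU$ and $v$ in a bounded set, the supremum in the Legendre transform
\[
u^*(v)=\sup_w\big(\langle v,w\rangle-u(w)\big)
\]
can be restricted to a fixed cube. By convexity, a large cube also works for all convex functions sufficiently close to $u$ on it. Hence $u\mapsto u^*$ is an involution of $\cU$ that is continuous for locally uniform convergence and preserves local polyhedrality.

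\subsection{Random Laguerre tessellations}

A \emph{tessellation} is a locally finite covering of $\RR^d$ by convex polytopes with non-empty, disjoint interiors. It is \emph{normal} if it is face-to-face and each $k$-face lies in exactly $d+1-k$ cells. The full-dimensional domains of linearity of a locally polyhedral $u\in\cU$ form a tessellation.

A \emph{weight measure} is a non-zero Borel measure $\mu$ on $\RR$ which, for some $b\in(-\infty,\infty]$, is concentrated on $(-\infty,b)$ and finite on compact subsets of this interval. Let $b(\mu)$ be the largest such $b$. Thus $b(\mu)<\infty$ only if infinite mass accumulates at $b(\mu)$. Let $\eta=\eta_\mu$ be a Poisson process with intensity measure $\Lambda=\lambda_d\otimes\mu$. Put $\pow(w,(v,h))=\|w-v\|^2+h$ and
\[
\psi(w):=\inf_{x\in\eta}\pow(w,x),\qquad
u(w):=\frac{\|w\|^2-\psi(w)}2=\sup_{(v,h)\in\eta}\Big(\langle w,v\rangle-\frac{\|v\|^2+h}{2}\Big).
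\]
The diagram $\cL(\eta)$ consists of those sets $\{w:\pow(w,x)=\psi(w)\}$, $x\in\eta$, that have interior points. For each vertex $z$ of $\cL(\eta)$, the convex hull of the nuclei of the points attaining $\psi(z)$ is a cell of the dual $\cL^*(\eta)$.

The points whose power is below $t$ somewhere in $B_R$ form the set
\[
K(R,t):=\{(v,h):h<t,\ \|v\|<R+\sqrt{t-h}\}.
\]
Since $\Lambda(K(0,t))=V_\mu(t)$, the variable $T_\mu=\psi(\org)$ satisfies \eqref{eq:V}. If $V_\mu$ is finite on $(-\infty,b)$, then $\Lambda(K(R,t))<\infty$ for all $R$ and all $t<b$.

The following hold almost surely.
\begin{enumerate}[label=(G\arabic*),itemsep=0pt]
\item Any $d+1$ nuclei are affinely independent.
\item No $d+2$ points have the same power at a common location.
\item For a fixed $t$, no $d+1$ points have power $t$ at a common location.
\end{enumerate}
Indeed, given the other points of an exceptional tuple and the height of the last one, the last nucleus is confined to finitely many hyperplanes or spheres. So the Mecke formula \cite[Corollary 3.2.3]{SW} applies.

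\begin{proposition}\label{prop:adm}
A weight measure $\mu$ with $b=b(\mu)$ is admissible if and only if $V_\mu<\infty$ on $(-\infty,b)$ and almost surely $\psi(w)<b$ for all $w$. In this case $V_\mu(t)\to\infty$ as $t\uparrow b$, and almost surely $u\in\cU$ is locally polyhedral, $\cL(\eta)$ is normal, and $\cL^*(\eta)$ is the simplicial tessellation formed by the domains of linearity of $u^*$.
\end{proposition}

The proof is in Section \ref{sec:lemmas}. For $b=\infty$ the condition reduces to $\int_{(-\infty,0)}|h|^{d/2}\mu(\dd h)<\infty$, which for finite measures is the criterion of \cite{PS26}. For $b<\infty$ it includes a covering condition for random balls, of which we need no explicit form. The densities considered in \cite{GW24,GW26}, including the three models above, are admissible by \cite[Theorem 3.3]{GW24}.

\section{Limit theorems}\label{sec:results}

\subsection{Modes of convergence}

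The skeleton of a tessellation $\cT$ is $\skel\cT=\bigcup_{C\in\cT}\bd C$. The closed subsets of $\RR^d$ form a compact metrizable space in the Fell topology \cite{SW}. Here $F_n\to F$ means that every compact set missing $F$ eventually misses $F_n$, and every open set meeting $F$ eventually meets $F_n$. Weak convergence and convergence in probability refer to this topology. Following \cite{GW26}, random closed sets $Z_n$ converge to $Z$ \emph{locally with high probability} if
\[
\PP(Z_n\cap B_R\ne Z\cap B_R)\to0\qquad\text{for every }R>0.
\]

From now on the measures $\mu_n$ are admissible. We write $\eta_n,\psi_n,u_n,V_n,T_n,\Lambda_n$ for the associated objects, and $\sL_n,\sL_n^*$ for the skeletons of $\cL(\eta_n)$ and $\cL^*(\eta_n)$. The same symbols without index refer to $\mu$.

\subsection{The convergence criterion}

For admissible $\mu$ consider the following condition.
\begin{enumerate}
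\item[(C)] There are $c_n\in\RR$ such that $V_n(t+c_n)\to V(t)$ for all $t<b(\mu)$.
\end{enumerate}
By \eqref{eq:V}, this says that $T_n-c_n\to T$ in distribution. Shifting all heights does not change a diagram, so we may always arrange $c_n=0$. We then speak of \Cz. By Lemma \ref{lem:select}, \Cz\ is equivalent to
\begin{equation}\label{eq:vague}
\mu_n\to\mu\text{ vaguely on }(-\infty,b(\mu))\quad\text{and}\quad
\lim_{L\to\infty}\limsup_{n\to\infty}\int_{(-\infty,-L)}|h|^{d/2}\mu_n(\dd h)=0.
\end{equation}
In particular, each of the conditions (C1) and (C2) of \cite{GW26} implies \Cz.

\begin{theorem}\label{thm:main}
For admissible $\mu_n$ and $\mu$ the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Condition \textup{(C)} holds.
\item $\sL_n\to\sL$ weakly.
\item There is a coupling of $\eta$ and $(\eta_n)_{n\in\NN}$ in which $\sL_n\to\sL$ in probability and $\sL_n^*\to\sL^*$ locally with high probability.
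\end{enumerate}
If $\mu=\gamma\delta_0$, they are also equivalent to
\begin{enumerate}
\item[(iv)] $\sL_n^*\to\sL^*$ weakly.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:closed}
Suppose that $\sL_n$ (respectively $\sL_n^*$) converges weakly to the skeleton of some random tessellation. Then the limit has the law of $\sL$ (respectively $\sL^*$) for an admissible measure $\mu$. In the first case \textup{(C)} holds, and in the second case it holds along a subsequence.
\end{theorem}

\begin{remark}\label{rem:open}
The proof shows that (iv) implies (i) whenever the law of $\cL^*(\eta_\mu)$ determines $\mu$ up to a shift among all admissible measures. We expect this for every $\mu$, but prove it only for point masses.
\end{remark}

\subsection{Local agreement of Laguerre skeletons}

The next condition says that $\mu_n$ is asymptotically of full dimension.
\begin{enumerate}
\item[(F)] For every compact interval $J\subset(-\infty,b(\mu))$, every $s\in(0,1)$ and every $\varepsilon>0$, there are $C<\infty$ and measures $\rho_n\le\mu_n|_J$ such that $\limsup_n(\mu_n(J)-\rho_n(J))\le\varepsilon$ and $\rho_n(I)\le C|I|^s$ for all $n$ and all intervals $I$.
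\end{enumerate}

\begin{theorem}\label{thm:local}
Let $\mu$ be admissible and assume \Cz.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $|\mu_n-\mu|(J)\to0$ for all compact $J\subset(-\infty,b(\mu))$, there is a coupling in which both $\sL_n\to\sL$ and $\sL_n^*\to\sL^*$ locally with high probability.
\item If \textup{(F)} holds, there is a coupling in which $\sL_n\to\sL$ locally with high probability.
\item If $\mu=\gamma\delta_0$, a coupling as in (b) exists if and only if $\mu_n(\{h_n\})\to\gamma$ for some sequence $h_n\to0$.
\end{enumerate}
\end{theorem}

Condition (F) holds if the $\mu_n$ have densities $f_n$ that are uniformly integrable on compact subsets of $(-\infty,b(\mu))$: take $\rho_n$ with density $\min(f_n,C)$ on $J$. So (b) covers weak $L^1$ convergence, for instance $f_n(h)=(1+\sin nh)f(h)$. In this example the restrictions of $\eta_n$ to bounded sets do not converge in total variation. No single exponent $s<1$ would be enough in (F).

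\begin{proposition}\label{prop:sharp}
Let $s\in(0,1)$ and let $\mu$ be Lebesgue measure on $[0,1]$. There are measures $\mu_n$ on $[0,1]$ satisfying \Cz\ and $\mu_n(I)\le C|I|^s$ for all $n$ and all intervals $I$, such that in no coupling $\sL_n\to\sL$ locally with high probability.
\end{proposition}

\subsection{Convergence of typical cells}

Let $\cT$ be a stationary random tessellation with cell intensity $\gamma_d(\cT)$, and let $Z^0$ be its cell containing $\org$. Let $z(C)$ be the center of the smallest ball containing $C$. Then $\gamma_d(\cT)=\EE[1/\lambda_d(Z^0)]$. If this is finite, the typical cell $Z$ is characterized by
\begin{equation}\label{eq:zero}
\gamma_d(\cT)\,\EE f(Z)=\EE\big[f(Z^0-z(Z^0))/\lambda_d(Z^0)\big]
\end{equation}
for measurable $f\ge0$; see \cite[Theorem 10.4.1]{SW}. Weak convergence of cells refers to the Hausdorff metric.

\begin{theorem}\label{thm:general}
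Let $\cT_n$ and $\cT$ be stationary random tessellations with finite cell intensities, and let $\skel\cT_n\to\skel\cT$ weakly. The typical cell of $\cT_n$ converges weakly to that of $\cT$ if and only if $\gamma_d(\cT_n)\to\gamma_d(\cT)$. If this holds and the skeletons converge locally with high probability, the typical cells converge in total variation.
\end{theorem}

Weak convergence of typical cells was previously known when the intensities converge and the skeletons converge locally with high probability \cite{sectional}; see \cite[Proposition 3.10]{GW26}. To apply the theorem, put
\[
m_\mu(t):=\int_{(-\infty,t)}(t-h)^{(d-1)/2}\,\mu(\dd h),\qquad X_\mu:=m_\mu(T_\mu)^d.
\]

\begin{theorem}\label{thm:typical}
For admissible $\mu$, the cell intensities of $\cL(\eta_\mu)$ and $\cL^*(\eta_\mu)$ both lie between $c\,\EE X_\mu$ and $C\,\EE X_\mu$, where $c,C\in(0,\infty)$ depend only on $d$. If \textup{(C)} holds and $\EE X_\mu$ and all $\EE X_{\mu_n}$ are finite, the following are equivalent.
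\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The sequence $(X_{\mu_n})_{n\in\NN}$ is uniformly integrable.
\item The typical cell of $\cL(\eta_n)$ converges weakly to that of $\cL(\eta)$.
\item The typical cell of $\cL^*(\eta_n)$ converges weakly to that of $\cL^*(\eta)$.
\item The convergence in (iii) holds in total variation.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:UI}
Let $M_n(t)=\mu_n((-\infty,t))$. H\"older's inequality gives $m_{\mu_n}^d\le CM_nV_n^{d-1}$, and $V_n(T_n)$ is standard exponential. So (i) holds if $M_n\le Ce^{\theta V_n}$ for some $\theta<1$ and all large $n$. Since $\kappa_dM_n(t-1)\le V_n(t)$, either hypothesis of \cite[Theorem 3.13]{GW26} gives the stronger bound $M_n\le C(1+V_n)$.

Condition (i) does not follow from (C). For $\mu_n=\delta_0+A_n\delta_n$ with $A_n\ge1$, \Cz\ holds with $\mu=\delta_0$. But $X_{\mu_n}\ge A_n$ on the event $\{T_n\ge n+A_n^{-2/d}\}$, whose probability is at least $\exp(-\kappa_d(n+1)^{d/2}-\kappa_d)$. Hence (i) fails if $A_n$ grows fast enough.
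\end{remark}

\subsection{Applications}

\paragraph{High-intensity limits.} If $\mu$ is admissible, so is $n\mu$, by superposition and Proposition \ref{prop:adm}. The next result shows that the four standard models are the only scaling limits.

\begin{corollary}\label{cor:EVT}
Let $\mu$ be admissible, let $r_n>0$, and let $T^{(1)},T^{(2)},\ldots$ be independent copies of $T_\mu$. Then $r_n\skel\cL(\eta_{n\mu})$ converges weakly to the skeleton of a random tessellation if and only if $r_n^2\min_{i\le n}T^{(i)}-c_n$ has a non-degenerate limit in distribution for some constants $c_n$. Up to a dilation, the limit is then a Poisson-Voronoi, $\beta$-Voronoi, $\beta'$-Voronoi or Gaussian-Voronoi tessellation.
\end{corollary}

\begin{proof}
The map $(v,h)\mapsto(r_nv,r_n^2h)$ shows that $r_n\cL(\eta_{n\mu})$ is a Poisson-Laguerre tessellation with $T_n\overset{d}{=}r_n^2\min_{i\le n}T^{(i)}$. So necessity follows from Theorem \ref{thm:closed}.

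Conversely, write the survival function of the non-degenerate limit as $e^{-W}$. By the extremal types theorem \cite[Proposition 0.3]{Resnick}, up to an increasing affine change of variable, $W(t)$ equals $t_+^\alpha$, or $e^t$, or $(-t)^{-\alpha}$ on $t<0$, for some $\alpha>0$. Each $V_n^{2/d}$ is convex by Minkowski's inequality. Hence $W^{2/d}$ is convex, which forces $\alpha\ge d/2$ in the first case.

The first type is the function \eqref{eq:V} of a point mass if $\alpha=d/2$, and of the $\beta$-model with $\beta=\alpha-d/2-1$ otherwise. The second type belongs to the Gaussian model, and the third to the $\beta'$-model with $\beta=\alpha+d/2+1$. Affine changes of variable correspond to shifts of the heights and dilations of space. Theorem \ref{thm:main} completes the proof.
\end{proof}

\paragraph{The $\beta$-model as $\beta\to-1$.} Let $\mu_\beta(\dd h)=\gamma(\beta+1)h^\beta\dd h$ on $(0,\infty)$. As $\beta\to-1$, condition \Cz\ holds with $\mu=\gamma\delta_0$, and $M_\beta\le C(1+V_\beta)$ uniformly. By Theorem \ref{thm:typical} and Remark \ref{rem:UI}, the typical $\beta$-Voronoi cell converges weakly to the typical Poisson-Voronoi cell, and the typical $\beta$-Delaunay cell converges in total variation. By Theorem \ref{thm:local}(c), the $\beta$-Voronoi skeletons do not converge locally with high probability in any coupling.

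\section{Technical preparations}\label{sec:tech}

\subsection{Compactness and coupling}

Let $a\ge0$ and $b\in(-\infty,\infty]$. Let $\mu$ be a measure on $(-\infty,b)$, possibly zero, such that $V_\mu$ is finite on this interval. We write $\mu_n\to(a,b,\mu)$ if the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item If $t<b$ is not an atom of $\mu$, and $\varphi$ is continuous on $(-\infty,t]$ with $\varphi(h)/|h|^{d/2}\to\ell\in\RR$ as $h\to-\infty$, then
\[
\int_{(-\infty,t)}\varphi\,\dd\mu_n\longrightarrow\int_{(-\infty,t)}\varphi\,\dd\mu+\frac{a\ell}{\kappa_d}.
\]
\item For every $t>b$ we have $\mu_n((-\infty,t))\to\infty$.
\end{enumerate}
Then $V_n\to a+V_\mu$ on $(-\infty,b)$ and $V_n\to\infty$ on $(b,\infty)$. The number $a$ records weights escaping to $-\infty$; a related topology is used in \cite{DK26}.

\begin{lemma}\label{lem:select}
\begin{enumerate}[itemsep=0pt]
\item If $\limsup_nV_n(t_0)<\infty$, then a subsequence of $(\mu_n)$ converges to some $(a,b,\mu)$ with $b\ge t_0$.
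\item The function $V_\mu$ determines $\mu$ on any interval $(-\infty,b)$ on which it is finite.
\item For admissible $\mu$, the conditions \Cz, \eqref{eq:vague} and $\mu_n\to(0,b(\mu),\mu)$ are equivalent.
\end{enumerate}
\end{lemma}

Let $\xi$ be a Poisson process of unit intensity on $\RR^d\times(0,\infty)$, and let $Q_n(q)=\inf\{h:\mu_n((-\infty,h])\ge q\}$. By the mapping theorem we may take
\begin{equation}\label{eq:quantile}
\eta_n=\{(v,Q_n(q)):(v,q)\in\xi,\ Q_n(q)<\infty\}.
\end{equation}
We define $Q$ and $\eta$ from $\mu$ in the same way. This coupling replaces the stabilization estimates of \cite{GW26}.

\begin{lemma}\label{lem:coupling}
Let $\mu_n\to(0,b,\mu)$, where $\mu\ne0$ if $b=\infty$. Let $D$ be a countable dense subset of $(-\infty,b)$ containing no atom of $\mu$. In the coupling \eqref{eq:quantile}, every subsequence has a further subsequence along which the following hold almost surely.
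\begin{enumerate}[itemsep=0pt]
\item For all $R\in\NN$ and $t\in D$: if $\eta\cap K(R,t)=\{(v_i,h_i)\}_{i\le k}$, then for large $n$ we have $\eta_n\cap K(R,t)=\{(v_i,h_{i,n})\}_{i\le k}$, and $h_{i,n}\to h_i$.
\item $\psi_n\to\min(\psi,b)$ locally uniformly.
\end{enumerate}
\end{lemma}

\subsection{Geometric lemmas}

\begin{lemma}\label{lem:cells}
Let $\cT_n,\cT$ be deterministic tessellations with $\skel\cT_n\to\skel\cT$. Let $x\in\inter C$ for some $C\in\cT$, and let $x\in C_n\in\cT_n$. Then every compact subset of $\inter C$ eventually lies in $C_n$, and $C_n\to C$ in the Hausdorff metric.
\end{lemma}

\begin{lemma}\label{lem:touch}
Let $b<\infty$ and let $\mu$ be a measure on $(-\infty,b)$ with $V_\mu$ finite there. If $\|\cdot\|^2-\min(\psi,b)$ is almost surely locally polyhedral, then almost surely $\psi<b$ everywhere.
\end{lemma}

The next lemma is a local form of \cite[Theorem 1]{JJV26}'s rigidity statement, which describes all generators of a normal Laguerre tessellation; see also \cite{Aur87}.

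\begin{lemma}\label{lem:rigid}
Let two normal Laguerre tessellations have convex functions $u,u'$ and the same skeleton in $B_R$. Suppose that all cells of the first one meeting $B_r$ lie in $\inter B_R$. Then these are also the cells of the second one meeting $B_r$, and $u'-\tau u$ is affine near $B_r$ for some $\tau>0$. Consequently, for some $p\in\RR^d$ and $c\in\RR$, the two generators $(v,h)$ and $(v',h')$ of each such cell satisfy
\begin{equation}\label{eq:group}
v'=\tau v+p,\qquad\|v'\|^2+h'=\tau(\|v\|^2+h)+c.
\end{equation}
\end{lemma}

Conversely, applying \eqref{eq:group} to all points of a configuration leaves its diagram unchanged. In particular, the diagram depends only on the differences of the lifted points $(v,\|v\|^2+h)$. These differences are smoother than the points themselves, as our last lemma shows.

Fix a continuous, compactly supported $\chi:\RR^d\to[0,1]$. For a finite measure $\rho$ on $\RR$, let $\Theta_\rho$ be the image of $\chi(v)\,\dd v\,\rho(\dd h)$ under the lifting map. Let $D_\rho^N$ be the image of $\Theta_\rho^{\otimes N}$ under $(x_1,\ldots,x_N)\mapsto(x_1-x_N,\ldots,x_{N-1}-x_N)$.

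\begin{lemma}\label{lem:smooth}
Let $N\ge2$ and $s\in(0,1)$ with $(1-s)N<d$. Let $\rho_n\to\rho$ weakly on a compact interval, and suppose that $\rho_n(I)\le C|I|^s$ for all $n$ and all intervals $I$. Then $D^N_{\rho_n}\to D^N_\rho$ in total variation.
\end{lemma}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:closed}}\label{sec:main}

\textbf{Sufficiency of (C):} We show that (i) implies (iii). Assume \Cz\ and use the coupling \eqref{eq:quantile}. It is enough to prove almost sure convergence along the subsequences given by Lemma \ref{lem:coupling}, so we fix a realization.

Given $R\in\NN$, choose $t\in D$ with $\sup_{B_R}\psi<t$. For large $n$, the functions $\psi$ and $\psi_n$ are on $B_R$ the minima of the power functions of $(v_i,h_i)$ and of $(v_i,h_{i,n})$, $i\le k$. A point of $\inter B_R$ belongs to the skeleton exactly when the minimum is attained more than once.

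On a compact subset of $\inter B_R$ missing $\sL$, the minimizer is unique with a uniform gap. So this set eventually misses $\sL_n$. An open ball in $B_R$ that meets $\sL$ contains two points with different unique minimizers. These minimizers persist for large $n$, so the segment between the two points meets $\sL_n$. Thus $\sL_n\to\sL$.

Now consider the finitely many simplices $S\in\cL^*(\eta)$ that meet a given ball. They cover a neighbourhood of it. Choose $R$ so large that their Laguerre vertices $z_S$ lie in $\inter B_R$, and choose $t$ as above. Exactly $d+1$ points attain the minimum at $z_S$, and their nuclei are affinely independent. Therefore the location at which the perturbed points have equal power tends to $z_S$, and the other $k-d-1$ points still have strictly larger power there. Hence $S\in\cL^*(\eta_n)$ for large $n$. The two dual tessellations thus eventually coincide on the given ball, which proves (iii). Clearly (iii) implies (ii) and (iv).

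\medskip
\textbf{Identification of the weight measure:} Let $\mu,\mu'$ be admissible and suppose that their Laguerre skeletons have the same law. We claim that $\mu'$ is a shift of $\mu$. (For weights in $(0,\infty)$, the related statistical problem is studied in \cite{JJV25,JJV26}.)

Couple the two processes so that their skeletons are equal. By Lemma \ref{lem:rigid} there are random $\tau>0$, $p\in\RR^d$ and $c\in\RR$ such that
\[
\psi'(w)-\tau\psi(w)=(1-\tau)\|w\|^2+\langle p,w\rangle+c,\qquad w\in\RR^d.
\]
For each coordinate vector $e$, stationarity of $\psi$ and of $\psi'$ shows that the left side at $w=ke$, $k\in\NN$, is a tight sequence. Hence $\tau=1$ and $p=0$ almost surely, that is, $\psi'=\psi+c$.

Poisson processes are mixing. So the empirical distributions of $(\psi(ke))_k$ and $(\psi'(ke))_k$ converge almost surely to the laws of $T_\mu$ and $T_{\mu'}$. These laws are therefore translates of each other. The claim follows from \eqref{eq:V} and Lemma \ref{lem:select}.

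\medskip
\textbf{No mass escapes:} Assume that $\sL_n$ or $\sL_n^*$ converges weakly to $\skel\cT$. Shift the heights so that $V_n(0)=1$. By Lemma \ref{lem:select}, any subsequence has a further subsequence with $\mu_n\to(a,b,\mu)$. We show that $a=0$.

The set $\skel\cT$ is stationary and has volume zero, so it almost surely misses $\org$. Let $Z_n^0$ be the cell containing $\org$ in the convergent sequence of tessellations. By Skorokhod's representation theorem and Lemma \ref{lem:cells}, $Z_n^0$ converges in distribution. In particular,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\PP(Z_n^0\not\subset B_R)=0.
\end{equation}
Below, $t<b$ is not an atom of $\mu$.

In the Laguerre case, let $K^-=\{(v,h):h<t,\ \|v\|<\sqrt{t-h}-R\}$. This is the set of points whose power is below $t$ on all of $B_R$. If $\eta_n$ has exactly one point in $K(R,t)$ and this point lies in $K^-$, then $B_R\subset\inter Z^0_n$. By (L1), the probability of this event is
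\[
\Lambda_n(K^-)e^{-\Lambda_n(K(R,t))}\longrightarrow\big(a+\Lambda(K^-)\big)e^{-a-\Lambda(K(R,t))}.
\]
The right side tends to $ae^{-a}$ as $t\to-\infty$. So \eqref{eq:tight} gives $a=0$.

In the dual case, the number of points of $\eta_n$ in $K(0,t)$ is Poisson with mean $V_n(t)\to a+V_\mu(t)\ge a$. Given this number, their nuclei are independent, isotropic and absolutely continuous. By Wendel's theorem \cite[Theorem 8.2.1]{SW}, any $d+1$ of them have $\org$ in their convex hull with probability $2^{-d}$. Hence $\org$ lies in the convex hull of these nuclei with probability at least
\[
2^{-d}\,\PP(\mathrm{Poisson}(a)\ge d+1)-o(1).
\]
On this event $2u_n^*(\org)<t$, because $u_n^*$ is convex and $2u_n^*(v)\le\|v\|^2+h$ for all $(v,h)\in\eta_n$. On the other hand, $2u_n^*(\org)$ is a convex combination of the values $\|v\|^2+h$ at the vertices of $Z_n^0$. If also $Z_n^0\subset B_R$, then $\eta_n$ must have a point in $B_R\times(-\infty,t)$. This has probability at most $\kappa_dR^d\mu((-\infty,t))+o(1)$. Letting $t\to-\infty$ and using \eqref{eq:tight}, we again get $a=0$.

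\medskip
\textbf{The limit is admissible:} If $b=\infty$, then $V_\mu(0)=1$, and $\mu$ is admissible by Proposition \ref{prop:adm}. Let $b<\infty$. By Lemma \ref{lem:coupling}, $u_n$ converges in distribution, for locally uniform convergence, to
\[
\bar u:=\tfrac12\big(\|\cdot\|^2-\min(\psi,b)\big)\in\cU.
\]
The pairs formed by $u_n$ and the convergent skeleton are tight. After passing to a subsequence and applying Skorokhod's theorem, we may assume that they converge almost surely to $(\bar u,\skel\cT)$.

In the Laguerre case, $u_n$ is affine on the cells of $\cL(\eta_n)$. By Lemma \ref{lem:cells}, $\bar u$ is affine on the cells of $\cT$, and so it is locally polyhedral. In the dual case, $u_n^*\to\bar u^*$ locally uniformly by Section \ref{sec:notation}. The same argument shows that $\bar u^*$ is locally polyhedral, and hence so is $\bar u$.

Lemma \ref{lem:touch} now gives $\psi<b$ everywhere, almost surely. In particular $V_\mu(b)=\infty$ by \eqref{eq:V}. So $\mu$ has infinite mass near $b$, which means $b(\mu)=b$. By Proposition \ref{prop:adm}, $\mu$ is admissible.

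\medskip
\textbf{Conclusion:} Along the subsequence, \Cz\ holds with an admissible $\mu$. Since $V_n(0)=1$ and $V_\mu(t)\to\infty$ as $t\uparrow b$, we have $b>0$ and $V_\mu(0)=1$. By the sufficiency part, $\skel\cT$ has the law of $\sL$ or of $\sL^*$, respectively.

In the Laguerre case, this law determines $\mu$ up to a shift, and $V_\mu(0)=1$ fixes the shift. All subsequences thus lead to the same $\mu$, and \Cz\ holds for the whole sequence. This proves Theorem \ref{thm:closed}. Together with the identification step it also shows that (ii) implies (i).

\medskip
\textbf{The Delaunay limit:} To deduce (i) from (iv), it remains to show the following. If $\mu'$ is admissible and $\cL^*(\eta_{\mu'})$ has the law of the Poisson-Delaunay tessellation of intensity $\gamma$, then $\mu'=\gamma\delta_h$ for some $h$.

Suppose that the support of $\mu'$ contains $h_1<h_2<b(\mu')$. Fix $h_2<t<t'<b(\mu')$. Choose $d+1$ points of height $h_1$ and one point $(v,h_2)$, all of power $t$ at $\org$, whose nuclei are in convex and general position. The first $d+1$ nuclei span a simplex $S$ with circumball $B_{\sqrt{t-h_1}}$, and $v$ lies in the interior of this ball.

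Move $v$ slightly away from $\org$. The dual diagram of these $d+2$ points then contains $S$, and it has $v$ as a vertex by convex position. All vertices of their Laguerre diagram lie in $\inter B_1$ and have minimal power below $t'$. These properties survive small perturbations of the points. With positive probability, $\eta_{\mu'}\cap K(1,t')$ is exactly such a perturbation. Then $\cL^*(\eta_{\mu'})$ has a vertex inside the circumball of one of its cells, which is impossible for a Delaunay tessellation. So $\mu'$ is a point mass. Its mass is the vertex intensity $\gamma$.\qed

\section{Proof of Theorem \ref{thm:local} and Proposition \ref{prop:sharp}}\label{sec:local}

\textbf{Proof of (a):} Couple $\eta_n$ and $\eta$ so that they share a Poisson process with intensity measure $\lambda_d\otimes(\mu_n\wedge\mu)$. For $t<b(\mu)$, the hypothesis and \eqref{eq:vague} give
\[
\PP\big(\eta_n\cap K(R,t)\ne\eta\cap K(R,t)\big)\le\kappa_d\int_{(-\infty,t)}(R+\sqrt{t-h})^d\,|\mu_n-\mu|(\dd h)\to0.
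\]
If the two restrictions agree and $\sup_{B_R}\psi<t$, then $\psi_n=\psi$ on $B_R$. In that case the Laguerre skeletons agree in $\inter B_R$. So do the dual simplices whose Laguerre vertices lie in $\inter B_R$. Taking $R$ large and then $t$ close to $b(\mu)$ proves both claims.

\medskip
\textbf{Proof of (b):} It suffices to show that the law of $\sL_n\cap B_R$ converges in total variation for each $R$. Indeed, the distances then also tend to zero for some radii $R_n\to\infty$. We may couple the skeletons maximally on $B_{R_n}$ and extend the coupling to the point processes by conditional distributions.

Fix $R$ and $\varepsilon>0$, and let the index $\infty$ refer to $\mu$. By Lemma \ref{lem:coupling} and \eqref{eq:vague}, there are non-atoms $-L<t<b(\mu)$ of $\mu$ such that, for all large $n\le\infty$,
\[
\PP\Big(\sup_{B_{R+1}}\psi_n\ge t\Big)<\varepsilon,\qquad\Lambda_n\big(K(R+1,t)\cap\{h<-L\}\big)<\varepsilon.
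\]
Let $J=[-L,t]$, and take $\chi$ equal to $1$ on $B_{R+1+\sqrt{t+L}}$. Choose $N_0$ so that a Poisson variable with mean $(\mu(J)+1)\int\chi$ exceeds $N_0$ with probability less than $\varepsilon$. Choose $s\in(0,1)$ with $(1-s)N_0<d$.

By (F), there are $\rho_n\le\mu_n|_J$ with $\rho_n(I)\le C|I|^s$ and, for large $n$, with $(\mu_n(J)-\rho_n(J))\int\chi\le\varepsilon$. Every subsequence has a further subsequence along which $\rho_n$ converges weakly to some $\rho_\infty\le\mu|_J$. The limit satisfies the same bounds.

Let $\zeta_n$ be a Poisson process with intensity measure $\chi(v)\,\dd v\,\rho_n(\dd h)$, realized as a thinning of $\eta_n$. With probability at least $1-3\varepsilon$, it contains $\eta_n\cap K(R+1,t)$ and $\sup_{B_{R+1}}\psi_n<t$. Then the skeleton of $\cL(\zeta_n)$ coincides with $\sL_n$ in $B_R$.

On the event that $\zeta_n$ has $N\ge2$ points, its diagram is a function of the differences of the lifted points. Its law on this event is thus the image, under a map not depending on $n$, of
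\[
\frac1{N!}\exp\Big(-\rho_n(J)\int\chi\Big)\,D^N_{\rho_n}.
\]
For $N\le N_0$ these measures converge in total variation by Lemma \ref{lem:smooth}. For $N\le1$ the skeleton is empty. Hence the total variation distance between the laws of $\sL_n\cap B_R$ and $\sL\cap B_R$ has upper limit at most $8\varepsilon$.

\medskip
\textbf{Proof of (c):} If $\mu_n(\{h_n\})\to\gamma$ and $h_n\to0$, then (a) applies after shifting $\mu_n$ by $-h_n$.

For the converse, we first claim that almost surely no $d+3$ points of $\eta_n$ whose heights are not all equal satisfy a common relation
\begin{equation}\label{eq:quadric}
h_i=\alpha\|v_i\|^2+\langle p,v_i\rangle+c.
\end{equation}
Fix the heights, say with $h_1\ne h_2$. The determinant with rows $(1,v_i,\|v_i\|^2,h_i)$ is a polynomial in the nuclei. It is non-zero when $v_1=v_2$ and $v_2,\ldots,v_{d+3}$ lie on no common sphere or hyperplane. So it vanishes only on a null set, and the Mecke formula proves the claim.

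Suppose now that $\sL_n\to\sL$ locally with high probability. For large $r$ and still larger $R$, with probability close to one at least $d+3$ Voronoi cells meet $B_r$, and all cells meeting $B_r$ lie in $\inter B_R$. If the skeletons agree on $B_R$, then \eqref{eq:group} with $h=0$ shows that the corresponding points of $\eta_n$ satisfy \eqref{eq:quadric}. Therefore, with probability tending to one, all points of $\eta_n$ whose cells meet $B_1$ have the same height.

This is a property of the law of $\eta_n$, so we may return to the coupling \eqref{eq:quantile}. Condition on $\xi$ having exactly two points $(v_1,q_1),(v_2,q_2)$ in $\inter B_1\times(0,\gamma)$, listed in random order. Then $q_1,q_2$ are independent and uniform on $(0,\gamma)$. By Lemma \ref{lem:coupling}, with probability tending to one the cell of $(v_j,Q_n(q_j))$ contains $v_j$ for $j=1,2$. Hence $Q_n(q_1)=Q_n(q_2)$ with probability tending to one. So $Q_n$ takes a single value $h_n$ on a subset of $(0,\gamma)$ of measure $\gamma-o(1)$. Since $Q_n\to0$ on $(0,\gamma)$, we have $h_n\to0$. Together with \eqref{eq:vague}, this gives $\mu_n(\{h_n\})\to\gamma$.\qed

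\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\theta$ be the natural probability measure on a self-similar Cantor subset of $[0,1]$ of dimension $s$, so that $\theta(I)\le C|I|^s$. Let $\mu_n$ consist of a rescaled copy of $\theta$ of mass $1/n$ on each interval $[(k-1)/n,k/n]$, $k\le n$. Then \Cz\ and the bound on $\mu_n(I)$ hold. The support $A_n$ of $\mu_n$ has box dimension $s$.

Fix $N>(d+2)/(1-s)$. Apply all maps \eqref{eq:group} to all $N$-tuples in $\RR^d\times A_n$. The resulting set has Hausdorff dimension at most $N(d+s)+d+2<N(d+1)$. So $\eta$ almost surely contains no $N$-tuple from this set.

Choose $r$ and $R$ so that, with probability at least $1/2$, at least $N$ cells of $\cL(\eta)$ meet $B_r$ and all such cells lie in $\inter B_R$. By Lemma \ref{lem:rigid}, on this event $\sL_n\cap B_R\ne\sL\cap B_R$ almost surely, for every $n$ and every coupling.
\end{proof}

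\section{Proof of Theorem \ref{thm:general} and Theorem \ref{thm:typical}}\label{sec:typical}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Skorokhod's theorem and Lemma \ref{lem:cells}, we may assume that the zero cells satisfy $Z_n^0\to Z^0$ almost surely. Suppose that the intensities converge. By Scheff\'e's lemma, $1/\lambda_d(Z_n^0)\to1/\lambda_d(Z^0)$ in $L^1$. Then \eqref{eq:zero} gives $\EE f(Z_n)\to\EE f(Z)$ for bounded continuous $f$.

If the skeletons converge locally with high probability, we use that coupling instead. In it $\PP(Z_n^0\ne Z^0)\to0$, so the same argument works uniformly over all measurable $f$ with $|f|\le1$.

Conversely, suppose that $Z_n\to Z$ weakly, and take $f=\min(\lambda_d,1)$. By \eqref{eq:zero} and bounded convergence, $\gamma_d(\cT_n)\EE f(Z_n)\to\gamma_d(\cT)\EE f(Z)$. Since $\EE f(Z_n)\to\EE f(Z)>0$, the intensities converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
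\textbf{A formula for the intensities:} For $t<b(\mu)$ define a measure $\nu_t$ on $\RR^d$ by
\[
\int F\,\dd\nu_t=\frac12\int_{(-\infty,t)}(t-h)^{d/2-1}\int F(\sqrt{t-h}\,e)\,\sigma(\dd e)\,\mu(\dd h).
\]
Its total mass is the left derivative $V'(t)$, and $\int\|y\|\,\nu_t(\dd y)=\frac12d\kappa_dm_\mu(t)$.

For $\mathbf y=(y_0,\ldots,y_d)$, let $\Delta(\mathbf y)$ be the volume of the simplex with these vertices. When treating $\cL^*$, put $\omega=1$. When treating $\cL$, let $\omega(\mathbf y)$ be the sum of the normalized solid angles at the vertices of the simplex. The cells of $\cL$ correspond to the vertices of $\cL^*$, and the angles at each vertex sum to one. So in both cases, by stationarity, the cell intensity equals the intensity of dual simplices weighted by $\omega$.

We locate each simplex at its Laguerre vertex $z$, write $t=\psi(z)$, and apply the Mecke formula. The void probability is $e^{-V(t)}$. For fixed heights, substitute $v_i=z+y_i$ with $y_i=\sqrt{t-h_i}\,e_i$; this is a paraboloid Blaschke-Petkantschin transformation, as in \cite{GKT20,GKT21}. The map $(z,t)\mapsto(\|v_i-z\|^2-t)_{i=0}^d$ has Jacobian $2^dd!\,\Delta(\mathbf y)$ in absolute value. The coarea formula therefore gives
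\[
\prod_{i=0}^d\dd v_i=2^dd!\,\Delta(\mathbf y)\,\dd z\,\dd t\prod_{i=0}^d\tfrac12(t-h_i)^{d/2-1}\sigma(\dd e_i).
\]
Hence the cell intensity equals $\int_{-\infty}^{b(\mu)}g(t)\,\dd t$, where
\[
g(t)=\frac{2^d}{d+1}\,e^{-V(t)}\int\Delta\,\omega\,\dd\nu_t^{\otimes(d+1)}.
\]

\textbf{Two-sided bound:} We claim that
\begin{equation}\label{eq:twosided}
c\,m_\mu(t)^dV'(t)e^{-V(t)}\le g(t)\le C\,m_\mu(t)^dV'(t)e^{-V(t)}.
\end{equation}
The upper bound follows from $\omega\le d+1$ and $d!\,\Delta(\mathbf y)\le\sum_j\prod_{i\ne j}\|y_i\|$.

For the lower bound, restrict the directions $e_i$ to small caps around the vertices of a regular simplex. Then $\conv(\mathbf y)$ contains $\org$, so $\Delta(\mathbf y)\ge c\|y_1\|\cdots\|y_d\|$. Let $\|y_j\|$ be the smallest of the norms. The simplex contains $\|y_j\|\conv(e_0,\ldots,e_d)$ and shares the vertex $y_j$ with it. So $\omega\ge c$, and \eqref{eq:twosided} follows. Since $T$ has density $V'e^{-V}$, this proves the first assertion of the theorem.

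\medskip
\textbf{Convergence:} Assume \Cz, and let $t<b=b(\mu)$ not be an atom of $\mu$. By (L1), the measures $(1+\|y\|)\nu_{n,t}(\dd y)$ converge weakly to $(1+\|y\|)\nu_t(\dd y)$. The function $\Delta\omega/\prod_i(1+\|y_i\|)$ is bounded and continuous. Hence $g_n(t)\to g(t)$, $V_n'(t)\to V'(t)$ and $m_{\mu_n}(t)\to m_\mu(t)$.

Fix $t_1<b$. On $(-\infty,t_1]$ we have $g_n\le Cm_{\mu_n}(t_1)^dV_n'$. Also $\int_{-\infty}^{t_1}V_n'=V_n(t_1)\to V(t_1)$. The generalized dominated convergence theorem gives $\int_{-\infty}^{t_1}g_n\to\int_{-\infty}^{t_1}g$. By \eqref{eq:twosided}, for either tessellation the cell intensities converge to that of the limit if and only if
\[
\lim_{t_1\uparrow b}\limsup_{n\to\infty}\EE\big[X_{\mu_n}\mathbf 1\{T_n>t_1\}\big]=0.
\]
This is equivalent to (i). Indeed, $X_{\mu_n}$ is uniformly bounded on $\{T_n\le t_1\}$ for large $n$, while $\PP(T_n>t_1)\to e^{-V(t_1)}$, which tends to zero as $t_1\uparrow b$. Theorems \ref{thm:main} and \ref{thm:general} now give all the equivalences.
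\end{proof}

\section{Proofs of technical lemmas}\label{sec:lemmas}

\paragraph{Proof of Lemma \ref{lem:touch}:} Put $\bar\psi=\min(\psi,b)$ and suppose that $\bar\psi(w_0)=b$. Near $w_0$ we can write $\bar\psi=\min_{i\le k}\pow(\cdot,x_i)$ with distinct $x_i=(v_i,h_i)\in\RR^{d+1}$. We may assume that $\pow(w_0,x_i)=b$ and that each $\pow(\cdot,x_i)$ equals $\bar\psi$ on a non-empty open set.

A power function is not constant on such a set. So the set contains a ball on which $\bar\psi$ stays below some $t<b$. On this ball, $\bar\psi$ is the minimum of finitely many power functions of points of $\eta$. Hence $x_i\in\eta$.

If $k\le d$, there is a unit vector $e$ with $\langle e,w_0-v_i\rangle\ge0$ for all $i$. Then $\bar\psi(w_0+\varepsilon e)\ge b+\varepsilon^2$ for small $\varepsilon>0$, which is impossible. Thus $k\ge d+1$, contradicting (G3).\qed

\paragraph{Proof of Proposition \ref{prop:adm}:} Assume the two conditions. Since $\psi$ is upper semicontinuous, for each $R$ we have $\sup_{B_R}\psi<t$ for some $t<b$. On $B_R$, it is then a minimum over the finite set $\eta\cap K(R,t)$. So $u$ is locally polyhedral. The nuclei have convex hull $\RR^d$, so $u\in\cU$. Its domains of linearity form the tessellation $\cL(\eta)$.

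By (G1) and (G2), the diagram coincides near each location with a translate of the normal fan of a simplex of dimension at most $d$. Hence it is normal. The domain on which $u^*$ has gradient $z$ is the subdifferential $\partial u(z)$. This is the convex hull of the nuclei attaining $\psi(z)$, which identifies $\cL^*(\eta)$. Finally, $T<b$ almost surely, so $V_\mu(t)\to\infty$ as $t\uparrow b$.

Conversely, let $\mu$ be admissible. If $V_\mu(t)=\infty$ for some $t<b$, the divergence must come from $h\to-\infty$. Then $V_\mu\equiv\infty$ and $\psi(\org)=-\infty$, so $\org$ lies in no cell. Hence $V_\mu$ is finite on $(-\infty,b)$. If $b<\infty$, the nuclei are dense and all heights are below $b$, so $\psi\le b$. As the diagram is a tessellation, $u$ is locally polyhedral. Lemma \ref{lem:touch} gives $\psi<b$.\qed

\paragraph{Proof of Lemma \ref{lem:select}:} \textbf{1.} The monotone functions $G_n(t)=\int_{(-\infty,t]}(1+|h|)^{d/2}\mu_n(\dd h)$ satisfy $\limsup_nG_n(t)<\infty$ for each $t<t_0$. By Helly's theorem, a subsequence converges at all continuity points to a function $G$ with values in $[0,\infty]$. Put
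\[
b=\sup\{t:G(t)<\infty\},\qquad a=\kappa_dG(-\infty),\qquad\mu(\dd h)=(1+|h|)^{-d/2}\dd G(h)\ \text{ on }(-\infty,b).
\]
For a continuity point $t<b$, the measures $\dd G_n$ converge weakly on the compact space $[-\infty,t]$. The limit has an atom of mass $G(-\infty)$ at $-\infty$. This is (L1). For $t>b$ we have $G_n(t)\to\infty$, while $G_n(t_0-1)$ stays bounded. This gives (L2).

\textbf{2.} Differentiate $V_\mu$ in the sense of distributions $\lceil d/2\rceil$ times. For even $d$ the result is a positive multiple of $\mu((-\infty,t))$. For odd $d$ it is a positive multiple of $\int_{(-\infty,t)}(t-h)^{-1/2}\mu(\dd h)$. By Tonelli's theorem, convolving this integral with $t^{-1/2}\mathbf 1\{t>0\}$ gives $\pi\mu((-\infty,t))$.

\textbf{3.} Condition (L1) with $a=0$ implies \eqref{eq:vague}, and \eqref{eq:vague} implies \Cz\ by truncation. Assume \Cz, and let $(a,b',\mu')$ be a subsequential limit. By (L2), $b'\ge b(\mu)$. Since $V_\mu(t)\to\infty$ as $t\uparrow b(\mu)$, also $b'\le b(\mu)$. Thus $a+V_{\mu'}=V_\mu$ on $(-\infty,b')$. Letting $t\to-\infty$ gives $a=0$, and part 2 gives $\mu'=\mu$.\qed

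\paragraph{Proof of Lemma \ref{lem:coupling}:} By (L1), the distribution functions of $\mu_n$ converge at all non-atoms below $b$. So for almost every $q$, either $Q_n(q)\to Q(q)<b$, or $Q(q)=\infty$ and $\liminf_nQ_n(q)\ge b$.

Fix $R\in\NN$ and $t\in D$. Let $A_n=\{(v,q):(v,Q_n(q))\in K(R,t)\}$, and define $A$ likewise. Then $\mathbf 1_{A_n}\to\mathbf 1_A$ almost everywhere. By (L1), also
\[
\lambda_{d+1}(A_n)=\kappa_d\int_{(-\infty,t)}(R+\sqrt{t-h})^d\mu_n(\dd h)\to\lambda_{d+1}(A)<\infty.
\]
Scheff\'e's lemma gives $\lambda_{d+1}(A_n\triangle A)\to0$. By a diagonal argument, choose a subsequence along which these volumes are eventually summable for every pair $(R,t)$. The Borel-Cantelli lemma yields assertion 1.

Consequently $\min(\psi_n,t)\to\min(\psi,t)$ locally uniformly for each $t\in D$. If $b=\infty$, this is assertion 2, because $\psi$ is locally bounded above. If $b<\infty$, then (L2) gives $\limsup_nQ_n(q)\le b$ for every $q$. The nuclei of $\xi$ are dense, so $\limsup_n\sup_{B_R}\psi_n\le b$. Assertion 2 follows in this case as well.\qed

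\paragraph{Proof of Lemma \ref{lem:cells}:} A compact convex subset of $\inter C$ containing $x$ eventually misses $\skel\cT_n$, and then it lies in $C_n$. This proves the first claim. In particular, $C_n$ eventually contains a fixed ball $B$ around $x$.

If $C_n\not\to C$, then by convexity there are, along a subsequence, points $y_n\in C_n$ with $y_n\to y\notin C$. The segment from $x$ to $y$ meets $\bd C$ at an interior point of $\conv(B\cup\{y\})$. A fixed open ball around this point lies in $C_n$ for large $n$ in the subsequence. This ball meets $\skel\cT$ but misses $\skel\cT_n$, a contradiction.\qed

\paragraph{Proof of Lemma \ref{lem:rigid}:} Let $C_0$ be a cell meeting $B_r$. The two tessellations agree near $C_0$, so we can label its neighbours $C_1,\ldots,C_k$ consistently in both. Let $\ell_i$ and $\ell_i'$ be the affine pieces of $u$ and $u'$ on $C_i$. By normality, each $C_0\cap C_i$ is a facet.

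The functions $\ell_i-\ell_0$ and $\ell_i'-\ell_0'$ vanish on this facet and are negative on $\inter C_0$. Hence $\ell_i'-\ell_0'=\tau_i(\ell_i-\ell_0)$ with $\tau_i>0$. If the facets with indices $i$ and $j$ share a $(d-2)$-face, then by normality $C_i$ and $C_j$ share a facet. So $\ell'_i-\ell'_j$ is a multiple of $\ell_i-\ell_j$. As $\ell_i-\ell_0$ and $\ell_j-\ell_0$ are linearly independent, $\tau_i=\tau_j$.

The facets of a polytope are connected through $(d-2)$-faces. So all $\tau_i$ equal one number $\tau$, and $u'-\tau u$ is affine near $C_0$. Intersecting cells give the same $\tau$, because $u$ is not affine near their intersection. The claim follows by connectedness. Comparing the affine pieces gives \eqref{eq:group}.\qed

\paragraph{Proof of Lemma \ref{lem:smooth}:} We use an $L^2$ argument, in the spirit of the energy proofs of Marstrand's projection theorem \cite[Chapter 9]{Mattila}. Let $\mathcal M$ be the set of measures on a slightly enlarged compact interval that satisfy $\rho(I)\le C|I|^s$ for all intervals $I$. This set is weakly closed.

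For $p\in\RR^d\setminus\{\org\}$ and $r\in\RR$, put
\[
w_p(r)=\frac1{2\|p\|}\int_{\{v:\,2\langle p,v\rangle=r\}}\chi(v)\chi(v+p)\,\mathcal H^{d-1}(\dd v).
\]
This function is continuous in $r$, is at most $C/\|p\|$, and vanishes for $|r|>C\|p\|$. For $\rho,\rho'\in\mathcal M$ and $c\in\RR$, define
\[
k_{\rho,\rho'}(p,c)=\iint w_p(h'-h+c-\|p\|^2)\,\rho(\dd h)\,\rho'(\dd h').
\]
Then $k_{\rho,\rho'}(p,c)\le C\|p\|^{s-1}$, and $k_{\rho,\rho'}$ vanishes outside a fixed bounded set. For fixed $(p,c)$ it is jointly weakly continuous in $(\rho,\rho')$. Since $(1-s)N<d$, dominated convergence shows that
\[
H(\rho,\rho'):=\int_{\RR^{d+1}}k_{\rho,\rho'}(x)^N\,\dd x
\]
is finite and jointly weakly continuous on $\mathcal M\times\mathcal M$.

Suppose first that $\rho,\rho'$ have bounded densities. Then $\Theta_\rho,\Theta_{\rho'}$ have bounded densities $\theta,\theta'$. The substitution $r=2\langle p,v\rangle$ gives $k_{\rho,\rho'}(x)=\int\theta(y+x)\theta'(y)\,\dd y$. The measure $D_\rho^N$ has density $\int\theta(x)\prod_{i<N}\theta(x+y_i)\,\dd x$. Therefore
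\begin{equation}\label{eq:inner}
\langle D^N_\rho,D^N_{\rho'}\rangle_{L^2}=\iint\theta(x)\theta'(x')\,k_{\rho,\rho'}(x-x')^{N-1}\,\dd x\,\dd x'=H(\rho,\rho').
\end{equation}

A measure $\rho$ as in the lemma is the weak limit of its mollifications, which lie in $\mathcal M$. By \eqref{eq:inner} and the continuity of $H$, the associated densities form a Cauchy family in $L^2$. The corresponding measures also converge weakly to $D^N_\rho$. So $D_\rho^N$ has an $L^2$ density, and \eqref{eq:inner} extends to all the measures in the lemma. Consequently
\[
\|D^N_{\rho_n}-D^N_\rho\|_{L^2}^2=H(\rho_n,\rho_n)-2H(\rho_n,\rho)+H(\rho,\rho)\to0.
\]
The supports lie in a common bounded set, so the densities also converge in $L^1$.\qed

\end{document}
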